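# Boundary slopes of 2-bridge knots and Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattman, Maybrun and Robinson proved that the diameter of the set of boundary slopes of a 2-bridge knot is twice its crossing number. We give a one-page proof from the same two standard inputs. It rests on one observation: each term of a Hatcher–Thurston continued fraction, whatever its sign, advances one fixed run of the subtractive Euclidean algorithm.

## 1. Introduction

For a knot $K\subset S^3$, let $c(K)$ be its crossing number, and let $D(K)$ be the difference between its largest and smallest finite boundary slopes.

**Theorem** (Mattman–Maybrun–Robinson [MMR]). *If $K$ is a 2-bridge knot, then $D(K)=2c(K)$.*

### Previous proofs

Hatcher and Thurston [HT] compute the boundary slopes of a 2-bridge knot from a family of continued fractions. The problem is to find the extreme slopes in this family and relate them to $c(K)$.

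The original proof [MMR] enumerates the family. It uses four continued fraction identities, four substitution rules, and an induction on binary trees showing that the substitutions produce every member.

The simplest earlier proof known to me is that of Hoste and Shanahan [HS, Lemmas 3–5 and Theorem 11], which also covers 2-bridge links. It represents the continued fractions by paths in the Farey graph, all lying in a finite chain of quadrilaterals. It assigns a sum of determinants to each path, finds how this sum changes under triangle moves, and uses those moves to relate it to the slope. It then constructs two extreme paths and counts the triangles between them by means of a third path.

There are also more topological approaches. Ichihara and Mizushima [IM] treat Montesinos knots using the Hatcher–Oertel algorithm. Curtis and Taylor [CT], as corrected following Howie [H], show that the checkerboard surfaces of a reduced alternating diagram have the extreme slopes among its basic layered surfaces, which are state surfaces. To deduce the theorem this way, one must also show that state surfaces realize every boundary slope; see [CEO] for that correspondence. Recent work of Cohen, Kindred, Lowrance, Shanahan and Van Cott [CKLSV] gives moves connecting all the Hatcher–Thurston continued fractions of a given number.

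### What is new

The contribution is the proof. We attach a count $\alpha(x)$ to each rational number $x$. Along the tails of any Hatcher–Thurston continued fraction, this count never increases, and it drops by exactly one at each positive term. That single lemma gives both the bound on the slopes and its sharpness. We never enumerate the continued fractions or connect them by moves, and we use neither the Farey graph nor any further facts about surfaces.

Some ingredients are familiar. That the extreme slopes come from continued fractions whose terms all have one sign appears in [MMR] and [HS]. The relation between the lengths of those two continued fractions is classical [R]; see also [P, §2] and [AMP, §2]. Viewing a continued fraction algorithm as an acceleration of a slower one is a standard idea; see, for example, [DKS]. None of these results is assumed below.

## 2. The two standard inputs

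Write $K=K_{p/q}$, where $0<p<q$ are coprime and $q$ is odd. (If the unknot is counted as 2-bridge, both sides of the theorem are $0$ for it.)

An *expansion* of a rational number $x$ is an expression

$$
x=r+[b_1,\dots,b_k]=r+\cfrac{1}{b_1-\cfrac{1}{b_2-\cdots-\cfrac{1}{b_k}}},
\qquad r,b_i\in\mathbb Z,\quad |b_i|\ge 2 .
$$

Let $n^+$ and $n^-$ be the numbers of positive and negative terms $b_i$. (Replacing $b_i$ by $(-1)^{i-1}b_i$ gives the plus-sign convention of [MMR].)

**(A) Slopes** [HT, Theorem 1 and Proposition 2]. The boundary slopes of $K_{p/q}$ are exactly the numbers

$$2(n^+-n^-)-2(n_0^+-n_0^-)$$

obtained from the expansions of $p/q$. Here $n_0^\pm$ are the counts for the unique expansion with every $b_i$ even.

**(B) Crossing number** [ES]. We have $c(K_{p/q})=a_1+\dots+a_m$, where $a_1,\dots,a_m$ are the successive quotients in Euclid's algorithm for $q$ and $p$. Equivalently, they are the terms of the simple continued fraction of $q/p$.

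The proofs in [MMR] and [HS] start from these same two facts. We quote nothing else.

## 3. The proof

### The count

The subtractive Euclidean algorithm acts on an ordered pair of positive integers by subtracting the smaller entry from the larger, or either entry from the other if they are equal. It repeats until an entry is zero.

Let $x$ be rational, with fractional part $p/q$ in lowest terms, so that $0\le p<q$. Start the algorithm at $(p,\,q-p)$, and let $E(x)$ be the list of the pairs with both entries positive that it visits, in order and including the starting pair. Define

$$\alpha(x)=\#\{(u,v)\in E(x):\ u\ge v\}.$$

Both $E(x)$ and $\alpha(x)$ depend only on $x$ modulo $1$. If $x$ is an integer, the starting pair is $(0,1)$, so $E(x)$ is empty and $\alpha(x)=0$. Otherwise the entries stay coprime, so $E(x)$ ends with $(1,1)$, and this is its only pair with equal entries.

By the symmetry of the definition, **$E(-x)$ is $E(x)$ with the two entries of each pair swapped.** So for $0<p<q$, the sum $\alpha(p/q)+\alpha(-p/q)$ counts $(1,1)$ twice and every other pair of $E(p/q)$ once. It therefore equals $|E(p/q)|+1$.

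This is also the number of subtractions the algorithm makes when started at $(p,q)$: one to reach $(p,q-p)$, and then one for each pair of $E(p/q)$. A division with quotient $a_j$ consists of $a_j$ subtractions, so

$$\alpha(p/q)+\alpha(-p/q)=a_1+\dots+a_m. \tag{1}$$

**Lemma.** *Let $t$ be rational with $0<|t|<1$. Then $\alpha(t)-\alpha(-1/t)$ is nonnegative, and it equals $1$ if $t>0$.*

*Proof.* Suppose first that $t=p/q>0$, in lowest terms. Write $q=ap+s$ with $0<s\le p$. Then $a\ge1$, and the algorithm begins

$$\underbrace{(p,\,q-p)\to\cdots\to(p,\,s)}_{a\text{ pairs}}\to(p-s,\,s).$$

Since $-1/t=-(a+1)+(p-s)/p$, the last pair shown is the starting pair for $-1/t$. Hence $E(-1/t)$ is the final segment of $E(t)$ left after deleting the first $a$ pairs. Among the deleted pairs, exactly one has $u\ge v$, namely $(p,s)$.

If $t<0$, apply this to $-t$ and swap entries. Again $E(-1/t)$ is a final segment of $E(t)$, so $\alpha(-1/t)\le\alpha(t)$. ∎

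### Proof of the theorem

Put $x=p/q$, and take any expansion $x=r+[b_1,\dots,b_k]$. Its tails are defined by

$$t_{k+1}=0,\qquad t_i=\frac1{b_i-t_{i+1}}\quad(1\le i\le k).$$

Since $|b_i|\ge2$, downward induction shows that $0<|t_i|<1$ and that $t_i$ has the sign of $b_i$. Modulo $1$ we have $t_1\equiv x$ and $t_{i+1}\equiv-1/t_i$. The lemma therefore gives

$$\alpha(x)=\sum_{i=1}^k\bigl(\alpha(t_i)-\alpha(t_{i+1})\bigr)\ \ge\ n^+\ \ge\ n^+-n^-, \tag{2}$$

with equality throughout if every $b_i$ is positive.

An expansion with every $b_i$ positive exists. Take $r=\lfloor x\rfloor$ and $t_1=x-r$, and as long as $t_i\ne0$ put

$$b_i=\lceil 1/t_i\rceil\ge2,\qquad t_{i+1}=b_i-1/t_i\in[0,1).$$

The denominators of the $t_i$ strictly decrease, so this process stops. Thus the maximum of $n^+-n^-$ over all expansions of $x$ is $\alpha(x)$.

The same argument applies to $-x$. Negating $r$ and every $b_i$ is a bijection between the expansions of $x$ and those of $-x$, and it exchanges $n^+$ with $n^-$. So the minimum of $n^+-n^-$ over all expansions of $x$ is $-\alpha(-x)$. By (A), (1) and (B),

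$$D(K)=2\bigl(\alpha(x)+\alpha(-x)\bigr)=2(a_1+\dots+a_m)=2c(K).\qquad∎$$

## 4. An example and consequences

The proof shows that each expansion cuts the same list $E(x)$ into consecutive blocks, one for each term. A positive term takes everything up to and including the next pair with $u\ge v$. A negative term does the same with $u\le v$.

For the knot $5_2=K_{2/7}$, the three expansions cut the list as follows.

| Expansion of $2/7$ | Blocks of $E(2/7)$ | $n^+-n^-$ | Slope |
|---|---|---|---|
| $0+[4,2]$ | $(2,5)\,(2,3)\,(2,1)\ \mid\ (1,1)$ | $2$ | $0$ |
| $0+[3,-2]$ | $(2,5)\,(2,3)\,(2,1)\ \mid\ (1,1)$ | $0$ | $-4$ |
| $1+[-2,-2,-3]$ | $(2,5)\ \mid\ (2,3)\ \mid\ (2,1)\,(1,1)$ | $-3$ | $-10$ |

Here $\alpha(2/7)=2$ and $\alpha(-2/7)=3$, so $D=10=2c$.

The argument also yields the following.

1. Since $0$ is a boundary slope, every boundary slope $b$ of a 2-bridge knot satisfies $|b|\le2c(K)$. This is the corollary drawn in [MMR].
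2. By (2) and negation, every expansion of $x$ satisfies the separate bounds $n^+\le\alpha(x)$ and $n^-\le\alpha(-x)$. Neither these bounds nor (1) requires $q$ to be odd.
3. Each extreme slope comes from exactly one expansion. Indeed, equality throughout (2) forces $n^-=0$. All tails then lie in $[0,1)$, which forces $r=\lfloor x\rfloor$ and $b_i=\lceil1/t_i\rceil$. The case of the minimum follows by negation.
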